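# The inverse Dias da Silva–Hamidoune theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all cases of equality in the Dias da Silva–Hamidoune bound for sums of $h\ge3$ distinct elements, in every abelian group. Besides arithmetic progressions and subsets of cosets of prime order, there are exactly two sporadic examples, in $\mathbb Z_{11}$ and $\mathbb Z_{17}$. We also prove a Freiman-type stability theorem in $\mathbb Z_p$ with no density hypothesis. It is sharp once $h$ and $|A|-h$ exceed an absolute constant.

## 1. Introduction

Let $A$ be a $k$-element subset of an abelian group $G$, and let $h^\wedge A$ be the set of sums of $h$ distinct elements of $A$. Put
$$D=h(k-h),$$
and let $p$ be the least order of a nonzero element of $G$ (possibly $\infty$). Then
$$|h^\wedge A|\ge\min\{p,\,D+1\}.\tag{1}$$
For $G=\mathbb Z_p$ this is the theorem of Dias da Silva and Hamidoune [4], which settled the Erdős–Heilbronn conjecture. Du and Pan [5] extended it to finite abelian groups.

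The inverse problem asks when (1) is an equality, or nearly one. The best previous results known to me are the following.

* In $\mathbb Z$, Nathanson [8] showed that equality characterizes arithmetic progressions if $k\ge5$ and $2\le h\le k-2$. Caldeira [2] studied the analogous question for linear operators in characteristic zero.
* Also in $\mathbb Z$, Wang [12] proved the sharp stability bound $|h^\wedge A|\ge D-k+2+\min\{L,D\}$. Here $k\ge9$, $3\le h\le k-3$, and $L+1$ is the length of the shortest progression containing $A$. The counterpart for $h=2$ is the Freiman–Lev conjecture, proved by Wang and Tang [13].
* In groups with torsion, Károlyi [6] solved the case $h=2$: if $k\ge5$ and $p>2k-2$, equality characterizes progressions.

For general $h$, Bajnok [1, §3] conjectured that when $p>D+1$ and $k\ge5$ equality forces a progression, and that when $k\le p<D+1$ it forces $A$ into a coset of a subgroup of order $p$.

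The first conjecture has two exceptions. Let
$$S_{11}=\{0,1,3,4,5,9\}\subset\mathbb Z_{11},\qquad S_{17}=\{\pm1,\pm2,\pm4,\pm8\}\subset\mathbb Z_{17}.$$
No three distinct elements of $S_q$ sum to zero. Indeed, its nonzero elements form a multiplicative group, so it suffices to check triples containing $1$. Hence $|3^\wedge S_q|=q-1=D+1$. Neither set is a progression, because $\sum s=\sum s^2=0$.

Call $(A,h)$ *sporadic* if $h\in\{3,k-3\}$ and $A=\{a+sg:s\in S_q\}$, where $g$ has order $q\in\{11,17\}$.

**Theorem 1.** *Let $3\le h\le k-3$ and $k\le p$. Equality holds in (1) if and only if one of the following holds:*

1. *$p\ge D+1$ and $A$ is an arithmetic progression;*
2. *$p\le D+1$ and $A$ lies in a coset of a subgroup of order $p$;*
3. *$p\ge D+1$ and $(A,h)$ is sporadic.*

This settles both conjectures for $3\le h\le k-3$, as well as the boundary case $p=D+1$.

For $A\subseteq\mathbb Z_p$, let $L(A)+1$ be the length of the shortest progression containing $A$.

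**Theorem 2.** *There are absolute constants $h_0$ and $c>0$ such that the following hold for every prime $p$ and every $k$-element set $A\subseteq\mathbb Z_p$.*

*(a) If $h_0\le h\le k-h_0$, then*
$$|h^\wedge A|\ge\min\bigl\{p,\ D-k+2+\min\{L(A),D\}\bigr\}.$$

*(b) If $3\le h\le k-3$ and $(A,h)$ is not sporadic, then*
$$|h^\wedge A|\ge\min\bigl\{p,\ D-k+2+L(A),\ (1+c)D+1\bigr\}.$$

Part (a) is Wang's bound, now valid modulo every prime until the sumset fills the group. The sets $[0,k-2]\cup\{L\}$, with $p$ large, show that it is sharp. I do not compute $h_0$ or $c$, and I do not determine the best range in (b) for small $h$.

Theorem 1 is proved algebraically in Sections 2 and 3. As in [4], we view $h^\wedge A$ as the spectrum of a derivation on an exterior power. We combine the classical $\mathfrak{sl}_2$-action on this space (see [9]) with Kostant's normal form for cyclic matrices [7]. Progressions correspond to matrices in $\mathfrak{sl}_2$, up to a scalar. The first deviation from $\mathfrak{sl}_2$ creates an obstruction measured by one binomial coefficient, and the sporadic sets appear where this obstruction vanishes. Section 4 proves Theorem 2.

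Since $|h^\wedge A|=|(k-h)^\wedge A|$, we may assume $h\le k/2$ in both theorems.

## 2. Exterior powers

Let $q$ be a prime, let $R$ be $\mathbb F_q$, $\mathbb F_{q^2}$ or $\mathbb Z/q^2$, and put $n=k-h$. On $V=R^k$, with basis $v_0,\dots,v_{k-1}$ and $v_k=0$, define
$$ev_i=v_{i+1},\qquad fv_i=i(k-i)v_{i-1}.$$
An endomorphism $M$ of $V$ acts on $H=\bigwedge^hV$ as a derivation $\widehat M$. Put $E=\widehat e$, $F=\widehat f$ and $X_m=\widehat{f^m}$.

The module $H$ has the basis $s_\lambda=v_{\lambda_1+h-1}\wedge\dots\wedge v_{\lambda_h}$, indexed by partitions in the $h\times n$ box. Grading by $|\lambda|$ gives $H=H_0\oplus\dots\oplus H_D$.

We identify $s_\lambda$ with the Schur polynomial. Then $H$ is the ring of symmetric polynomials in $h$ variables, modulo the $s_\lambda$ with $\lambda_1>n$. The operator $\widehat{e^m}$ is multiplication by the power sum $\psi_m$, and $E$ adds a cell to $\lambda$ in all possible ways. We use the standard formulas
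$$E^j1=\sum_{|\lambda|=j}N_\lambda s_\lambda,\qquad \psi_m=\sum_l(-1)^ls_{(m-l,1^l)}.\tag{2}$$
Here $N_\lambda$ counts standard tableaux and divides $j!$.

If $M$ is a companion matrix, then $M-e$ does not raise degrees. So for $Q$ monic of degree $j\ge1$,
$$Q(\widehat M)1=E^j1+\text{lower terms},\qquad \widehat{Q(M)}\,1=\psi_j+\text{lower terms}.\tag{3}$$

For the rest of this section, assume $3\le h\le n$.

### 2.1. Types

Let $U_d=H_d\cap\ker F$ and $H^{(d)}=\sum_{l=0}^{D-2d}E^lU_d$.

**Lemma 3.** *If $q>D$, then $H=\bigoplus_{d\le D/2}H^{(d)}$, and each summand is invariant under $E$ and $F$. Moreover, $E^l$ is injective on $U_d$ for $l\le D-2d$.*

*Proof.* Direct calculation gives $FE-EF=D-2i$ on $H_i$. Hence
$$FE^lu=l(D-2d-l+1)E^{l-1}u\qquad(u\in U_d).\tag{4}$$
The coefficient is a unit for $1\le l\le D-2d$.

For $i\le D/2$, induction shows that $FE$ is invertible on $H_{i-1}$, so $H_i=EH_{i-1}\oplus U_i$. For $i>D/2$, put $j=2i-D$. By (4), $F^jE^j$ is invertible on $H_{D-i}$. Since $H_i$ and $H_{D-i}$ have the same finite size, $E^j$ is a bijection between them, and $F$ is injective on $H_i$. Finally, $F$ kills $E^{D-2d+1}U_d$, which is therefore zero. ∎

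The component of a vector in $H^{(d)}$ is its component of *type $d$*. Note that $U_1=0$, and that types are compatible with reduction modulo $q$.

For $2\le m\le k-1$, define the obstruction
$$\Omega_m=\sum_{i=0}^DE^{D-i}X_mE^i1\in H_{D-m}.$$

**Lemma 4.** *Let $q>D$, and suppose that the type $d$ component of $\psi_m$ is nonzero modulo $q$. Then the type $d$ component of $\Omega_m$ is*
$$\binom{D+1+m-d}{2m+1}\,\omega,$$
*where $\omega$ is nonzero modulo $q$. The binomial coefficient is a positive integer.*

*Proof.* The hypothesis implies $d\le m$ and $N:=D-m-d\ge0$.

The automorphism $v_i\mapsto f^iv_{k-1}$ of $V$ interchanges $e$ and $f$. On $H$ it interchanges $E$ and $F$ and maps $E^{D-2d}U_d$ to $U_d$, so it preserves types. It sends $\psi_m$ to a unit multiple of $X_mE^D1$. Thus the type $d$ component of $X_mE^D1$ is nonzero modulo $q$.

The type $d$ component of $X_mE^i1$ vanishes for $i<m+d$. For $i=m+d+l$ with $0\le l\le N$, write it as $E^lu_l$ with $u_l\in U_d$. Since $X_m$ commutes with $F$, equation (4) gives
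$$l\,(m-d+N-l+1)\,u_l=(m+d+l)(N-l+1)\,u_{l-1}\qquad(1\le l\le N).$$
All four factors lie in $[1,D]$. Therefore
$$u_l=\binom{m+d+l}{l}\binom{m-d+N-l}{N-l}u$$
for some $u\in U_d$. This $u$ is nonzero modulo $q$, because $u_N$ is. By Vandermonde's identity, the required component is
$$E^N\sum_lu_l=\binom{2m+1+N}{N}E^Nu.$$
As $N\le D-2d$, we can take $\omega=E^Nu$. ∎

### 2.2. Nonvanishing of the obstruction

**Lemma 5.** *Let $R$ be a field and $2\le m\le k-1$.*

*(i) If $q\ge k$, then $\psi_m$ is not a scalar multiple of $E^m1$.*

*(ii) If $q\ge D+2$, then $\Omega_m\notin H^{(0)}$, unless $(q,h,k,m)$ is $(11,3,6,4)$ or $(17,3,8,7)$.*

*Proof.* (i) For $m\ge4$, the box contains both a hook and a non-hook of size $m$, so (2) gives the claim. For $m=2$, compare $s_2-s_{11}$ with $s_2+s_{11}$. For $m=3$, compare $s_3-s_{21}+s_{111}$ with $s_3+2s_{21}+s_{111}$.

(ii) It suffices to find $i<m$ with
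$$\psi_m\notin E^iH\quad\text{and}\quad q>D+i.\tag{5}$$
Indeed, $\psi_m$ then has a nonzero component of some type $d>m-i$, and the upper entry of the binomial coefficient in Lemma 4 is less than $q$.

Passing to a smaller box is a ring homomorphism, so the first condition in (5) can be checked in any smaller box.

*Case 1: $m\le n$.* There are no relations in degree $m$. At the point $(1,t,-1-t,0,\dots,0)$ we have $\psi_1=0$, whereas the coefficient of $t$ in $\psi_m$ is $\pm m\ne0$. So $i=1$ works.

*Case 2: $m>n$ and $m\ge7$.* Put $b=\min\{n,m-2\}$ and $a=m+1-b$. Then $3\le a\le\min\{h,b\}$. In the $a\times b$ box, $\psi_m=\pm s_{(b,1^{a-1})}$. We claim that this is not of the form $E^ig$, provided that
$$(a-2)(b-3)\ge4-i.\tag{6}$$

Suppose it is, with $g$ of degree $m-i$. In the $a\times(b-1)$ box we then have $E^ig=0$. Condition (6) says that $2(m-i)+i\le a(b-1)$, so by Lemma 3, $g$ vanishes in that box. Thus every partition occurring in $g$ has first row $b$.

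Deleting this row shows that $s_{(1^{a-1})}$ is divisible by $\psi_1$ in the $(a-1)\times b$ box. That box has no relations in degree $a-1$. So $y_1+\dots+y_{a-1}$ divides $y_1\cdots y_{a-1}$, which is false. This proves the claim.

For $m\ge8$, (6) holds with $i=1$. For $m=7$ it holds with $i=2$. In that case $n\le6$ and $k\ge8$, so $D\in\{15,16,18,20,24,25,30,36\}$. Hence $q>D+2$ unless $(q,h,k)=(17,3,8)$.

*Case 3: $4\le n<m\le6$.* Work in the $3\times4$ box, and let $\epsilon_1,\epsilon_2,\epsilon_3$ be the elementary symmetric polynomials. Modulo $\epsilon_1$, the only relation in degree $6$ is $s_6=\epsilon_3^2-\epsilon_2^3$, while $\psi_6=3\epsilon_3^2-2\epsilon_2^3$. So $i=1$ works for $m=6$.

Modulo $\epsilon_1^2$, the only relation in degree $5$ is $s_5=3\epsilon_1\epsilon_2^2-2\epsilon_2\epsilon_3$, while $\psi_5=5\epsilon_1\epsilon_2^2-5\epsilon_2\epsilon_3$. For $m=5$ we have $D\in\{12,16\}$, so $q>D+2$ and $i=2$ works.

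*Case 4: $h=n=3$ and $m\in\{4,5\}$.* Here we use Lemma 4 directly. The only types are $0,2,3$.

By (i), $\psi_4$ has a nonzero component of type $2$ or $3$. The corresponding binomial coefficients are $220$ and $55$, which are nonzero unless $q=11$.

Next, $\psi_5=s_{311}$ is not in the span of
$$E^3s_2=3s_{32}+3s_{311}+2s_{221}\quad\text{and}\quad E^3s_{11}=2s_{32}+3s_{311}+3s_{221}.$$
So it has a nonzero component of type $3$, for which the binomial coefficient is $12\neq0$. ∎

### 2.3. The inverse theorem for polynomials

Put $M(x)=e+\sum_{m=0}^{k-1}x_mf^m$, and give $x_m$ weight $m+1$. The coefficient of $T^{k-j}$ in the characteristic polynomial of $M(x)$ is homogeneous of weight $j$. The classical Sylvester–Kac determinant is
$$P_t(T):=\det(T-e-tf)=\prod_{i=0}^{k-1}\bigl(T-(k-1-2i)\sqrt t\,\bigr).$$
Its roots form an arithmetic progression.

**Lemma 6.** *Let $q>D$.*

*(i) Every $k\times k$ companion matrix over $R$ is conjugate to some $M(x)$.*

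*(ii) Let $m\ge2$, and suppose that $x_j=0$ for $j=0$ and for $2\le j<m$. If $Q$ is monic of degree $D+1$, then the component of $Q(\widehat{M(x)})1$ of degree $D-m$ is congruent to $x_m\Omega_m$ modulo $H^{(0)}$.*

*Proof.* (i) The vector $v_0$ is cyclic for $M(x)$. By Newton's identities, it suffices to prescribe the traces of $M(x),\dots,M(x)^k$. The trace of $M(x)^{m+1}$ equals $(m+1)\kappa_mx_m$ plus a polynomial in $x_0,\dots,x_{m-1}$, where
$$\kappa_m=\operatorname{tr}(e^mf^m)=m!^2\sum_i\binom im\binom{k+m-1-i}m=m!^2\binom{k+m}{2m+1}.$$
We have $q>2k-2$: either $D\ge2k-2$, or $k=6$ and $q\ge11$. For $m=k-1$ the last binomial coefficient is $1$. So every $(m+1)\kappa_m$ is a unit, and we can solve for the $x_m$ in turn.

(ii) Expand $Q(\widehat{M(x)})$ into words of length at most $D+1$ in $E,F,X_m,X_{m+1},\dots$. Words in $E$ and $F$ alone send $1$ into $H^{(0)}$. Every other word raises degree by at most $D-m$, with equality only for the words $E^{D-i}X_mE^i$. ∎

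**Proposition 7.** *Let $q\ge D+2$. Let $P\in\mathbb F_q[T]$ be a monic polynomial of degree $k$ that splits over $\mathbb F_q$ and has at least two distinct roots. Let $M$ be its companion matrix. Suppose that $Q(\widehat M)=0$ for some monic $Q$ of degree $D+1$. Then the roots of $P$ are distinct, and they form a progression or a sporadic set.*

*Proof.* By Lemma 6(i) we may take $M=M(x)$. Translating the roots, we may assume $x_0=0$.

If $m\ge2$ is least with $x_m\ne0$, then Lemma 6(ii) gives $\Omega_m\in H^{(0)}$. So outside the two exceptions in Lemma 5(ii), no such $m$ exists and $P=P_t$. Here $t\ne0$ because the roots are not all equal, and the conclusion follows. It remains to treat the exceptions.

*The case $(q,h,k)=(17,3,8)$.* Here $x_2=\dots=x_6=0$, so $P=P_t+u$ for some constant $u$. If $u=0$ we obtain a progression. If $t=0$, the roots form a dilate of $S_{17}$.

Suppose $tu\ne0$. Then $\rho+u/t^4$ splits over $\mathbb F_{17}$, where
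$$\rho(z)=(z-1)(z-8)(z-9)(z-15)=z^4+z^3+2z^2+4z+9.$$
The values $\rho(0),\dots,\rho(16)$ are
$$9,\,0,\,15,\,11,\,3,\,13,\,2,\,6,\,0,\,0,\,12,\,15,\,12,\,13,\,1,\,0,\,7.$$
So the set of roots is a singleton or one of $\{2,11\}$, $\{5,13\}$, $\{10,12\}$. Counted with multiplicity, the four roots sum to $-1$, and no choice of multiplicities achieves this for those pairs. A singleton would give $(z-4)^4$, whose $z^2$ coefficient is $11\ne2$. This is a contradiction.

*The case $(q,h,k)=(11,3,6)$.* Here $x_2=x_3=0$. The degree $D$ component of $Q(\widehat M)1=0$ shows that $Q$ has no $T^D$ term. Consequently no word containing $X_4$ contributes in degree $D-5$. Hence $x_5\Omega_5\in H^{(0)}$, and $x_5=0$ by Lemma 5. By homogeneity, $P=P_t+uT$. If $u=0$ we obtain a progression, and if $t=0$ a dilate of $S_{11}$.

Suppose $tu\ne0$, and rescale so that $t=\pm1$. All roots are nonzero, and the odd function $\phi(z)=P_t(z)/z$ takes the nonzero value $-u$ on them. For $t=1$, $\phi$ vanishes except at $\pm2,\pm4$. For $t=-1$, its values at $1,\dots,5$ are $3,2,5,3,7$. In both cases there are just two distinct roots $a,b$, and $b\ne-a$.

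Let their multiplicities be $i$ and $6-i$. Since $P$ has no $T^5$ or $T^3$ term,
$$ia+(6-i)b=ia^3+(6-i)b^3=0.$$
This forces $a^2=b^2$, a contradiction. ∎

## 3. Proof of Theorem 1

Each listed set satisfies $|h^\wedge A|\le\min\{p,D+1\}$, and so gives equality. For the converse, we translate so that $0\in A$ and replace $G$ by $\langle A\rangle$, keeping the original value of $p$.

Given a homomorphism $\pi$ from $G$ to the additive group of $R$, let $M_\pi$ be the companion matrix of $P_\pi=\prod_{a\in A}(T-\pi(a))$.

**Lemma 8.** *Let $R$ be a field, $\pi\ne0$, $0<h<k$ and $|h^\wedge A|\le p$. Then $\widehat{M_\pi}$ is annihilated by a monic polynomial of degree $|h^\wedge A|$.*

*Proof.* Let $k_a$ and $n_b$ be the sizes of the fibres of $A$ and $h^\wedge A$ over $a,b\in R$. At least two of the $n_b$ are nonzero, so all are less than $p$.

Choose integers $0\le h_a\le k_a$ with sum $h$, and put $b=\sum h_aa$. Apply (1) to the fibres of $A$, and then the inequality $|X+Y|\ge\min\{p,|X|+|Y|-1\}$, which follows from Kneser's theorem. This gives
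$$n_b\ge1+\sum_ah_a(k_a-h_a).$$

The matrix $M_\pi$ has one Jordan block $V_a$ of size $k_a$ for each root $a$. Thus $H$ is the direct sum of the spaces $\bigotimes_a\bigwedge^{h_a}V_a$. Such a space is graded from $0$ to $\sum h_a(k_a-h_a)$, and $\widehat{M_\pi}-b$ raises its degree by one. Hence $\prod_b(T-b)^{n_b}$ annihilates $\widehat{M_\pi}$. ∎

This proof uses (1) only for proper subsets of $A$. Together with (2) and (3), applied to a quotient of prime order, it therefore also proves (1) in every abelian group by induction on $k$.

**Lemma 9.** *Suppose that $\pi:G\to\mathbb F_q$ is injective on $A$ and on $h^\wedge A$. If $\pi(A)$ is a progression, or is sporadic, then so is $A$.*

*Proof.* Every relation $\pi(a)+\pi(b)=\pi(a')+\pi(b')$ among four distinct elements of $A$ holds in $G$. To see this, add the same $h-2$ further elements to both sides.

For a progression, let $d_1,\dots,d_{k-1}$ be the consecutive differences in $G$. We get $d_i=d_j$ whenever $|i-j|\ge2$. Since $k\ge6$, all the $d_i$ are equal.

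In the sporadic cases, label the elements of $A$ as $a_s$ with $s\in S_q$. For $q=11$, put $b_i=a_{3^i}-a_0$. The relation $0+4=1+3$ and its dilates give $b_{i-1}=b_i+b_{i+1}$. So $G$ is a quotient of $\mathbb Z[u]/(u^5-1,\,u^2+u-1)$, which has order $11$.

For $q=17$, put $b_i=a_{2^{i+1}}-a_{2^i}$. The relations $1+16=2+15$ and $1+2=4+16$ and their dilates give $b_{i+4}=-b_i$ and $b_{i+2}=b_{i+1}+2b_i$. So $G$ is a quotient of $\mathbb Z[u]/(u^4+1,\,u^2-u-2)$, which has order $34$. Since $p>2$, we get $|G|=17$. ∎

Now assume equality in (1), with $3\le h\le k/2$.

**Case 1: $G$ has a quotient $\mathbb F_q$ with $q>|h^\wedge A|$.** Let $\pi$ be the quotient map. Lemma 8, together with (2) and (3), gives $|h^\wedge A|\ge D+1$. Hence $|h^\wedge A|=D+1\le p$ and $q\ge D+2$.

By Proposition 7, $\pi$ is injective on $A$, and $\pi(A)$ is a progression or is sporadic. By (1) in $\mathbb F_q$, $\pi$ is also injective on $h^\wedge A$. Lemma 9 completes this case.

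**Case 2: there is no such quotient.** Then $G$ is a finite $p$-group and $|h^\wedge A|=p\le D+1$. If $|G|=p$ we are done, so assume $|G|>p$.

Let $\pi\ne0$ map $G$ into $\mathbb F_p$ or $\mathbb F_{p^2}$, and put $M=M_\pi$. Let $Q$ be the polynomial of degree $p$ given by Lemma 8, and let $\rho$ be the remainder of $T^p$ modulo $P_\pi$. In characteristic $p$ we have $\widehat M^{\,p}=\widehat{M^p}$. Hence
$$\widehat{\rho(M)}\,1=(T^p-Q)(\widehat M)\,1.$$
Compare top components, using (2), (3) and Lemma 5(i). This gives $\deg\rho\le1$.

Since $P_\pi$ has the root $0$ and also a nonzero root, it divides $T^p-\alpha T$ for some $\alpha\ne0$. Therefore $\pi$ is injective on $A$ and $|\pi(G)|=p$. It follows that $G$ is cyclic and that $A$ injects into its quotient $\mathbb F_p$.

Now take a surjection $\pi:G\to R=\mathbb Z/p^2$. Differences of roots of $P_\pi$ are units, so $M=M_\pi$ is diagonalizable. Hence $\widehat M$ is annihilated by
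$$Q=\prod_{b\in h^\wedge A}(T-\pi(b)).$$
If $p\le D$, then $E^p1\ne0$ by (2), because $p^2\nmid p!$. This contradicts (3). So $p=D+1$. By (1), $h^\wedge A$ maps bijectively onto $\mathbb F_p$, and so $Q\equiv T^p-T\pmod p$.

Conjugate and translate so that $M=M(x)$ with $x_0=0$. By Lemma 9, it remains to show that $p\mid x_m$ for all $m\ge2$. Suppose that $m$ is the least exception.

If $D-m<k$, then $D\le2k-2$, which forces $(p,h,k,m)=(13,3,7,6)$. Reduce modulo $13$. By Case 3 of Lemma 5, $\psi_6$ has a nonzero component of type $6$. The corresponding binomial coefficient in Lemma 4 is $\binom{13}{13}=1$. This contradicts Lemma 6(ii).

If $D-m\ge k$, obtain $M'\equiv M\pmod p$ by replacing $x_2,\dots,x_{m-1}$ with $0$. The operator $Q(\widehat M)-\widehat{M^p}+\widehat M$ is $p$ times a symmetric polynomial in the actions of $M$ on the $h$ tensor factors. It is therefore unchanged when $M$ is replaced by $M'$.

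For every endomorphism $N$ of $V$, the vector $\widehat N1$ has degree less than $k$. So the degree $D-m$ component of $Q(\widehat{M'})1$ vanishes, and Lemma 6(ii) gives $\Omega_m\in H^{(0)}$. This contradicts Lemmas 4 and 5(i): the upper entry of $\binom{p+m-d}{2m+1}$ is less than $2p$, so this coefficient is not divisible by $p^2$. ∎

## 4. Proof of Theorem 2

Besides (1) and the Cauchy–Davenport theorem, we use three published results.

* **(F)** (Candela, González-Sánchez and Grynkiewicz [3].) If $\emptyset\ne Y\subseteq\mathbb Z_p$, $|2Y|\le2.13|Y|-3$ and $|2Y|\le3p/4$, then $L(Y)\le|2Y|-|Y|$.
* **(SV)** (Szemerédi and Vu [11].) There are absolute constants $C,c'>0$ such that, if $B\subseteq[1,\ell]$, $t\le|B|/2$ and $t|B|\ge C\ell$, then $t^\wedge B$ contains a progression of length at least $c't|B|$.
* **(S)** (Shao [10].) For $0<\varepsilon<1/2$ there is $\delta>0$ with the following property. Suppose that all but $\delta|A|^2$ pairs in $A\times A$ have their sum in a set $W$ with $|W|\le3|A|$. Then some $A'\subseteq A$ satisfies $|A'|\ge(1-2\varepsilon)|A|$ and $|2A'|\le|W|+\varepsilon|A|$.

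An *arc* is the image in $\mathbb Z_p$ of an interval of integers. Write $\|x\|$ for the least absolute value of a representative of $x$. For an arc $I$,
$$|I+\{0,x\}|=\min\{p,\ 2|I|,\ |I|+\|x\|\}.\tag{7}$$

For a set of integers $Z=\{z_0<\dots<z_{k-1}\}$, let $g(Z)=z_{k-1}-z_0+1-k$ be its number of holes, and put $Z_l=\{z_l,\dots,z_{k-1-l}\}$. If $J$ is an interval with $|J|\ge z_{k-1}-z_0$, then $J+\sum_{l<i}\{z_l,z_{k-1-l}\}$ is an interval of size
$$|J|+i(k-i)+\sum_{l<i}g(Z_l).\tag{8}$$

### 4.1. Intervals in restricted sumsets

The first lemma refines a sliding-window argument of Wang [12, §4].

**Lemma 10.** *Let $B\subset\mathbb Z$, $|B|=k\ge100$, $g(B)\le k/50$ and $2\le j\le k-2$. Then $j^\wedge B$ contains $j(k-j)+1$ consecutive integers.*

*Proof.* We may assume $j\le k/2$. Write $B=\{b_0<\dots<b_{k-1}\}$ and $\gamma_l=b_{l+1}-b_l-1$. Put $N=k-j+2$, so that $g:=g(B)\le N/25$. Choose $m\in[N/3,N/2]$ with $\gamma_m=0$.

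For $0\le i\le j-2$, let $W_i=\{b_i,\dots,b_{i+N-1}\}$. We claim that
$$2^\wedge W_i\supseteq2(b_{i+m}-m)+[1,2N-3].$$
Translate so that $b_{i+m}=m$, and write $b_i=-g_1$. Let $1\le s\le N-1$.

If $s+g_1\le m$, there are more than $g_1$ disjoint pairs $\{y,s-y\}$ with $-g_1\le y<s/2$. They lie in $[-g_1,m]$, which contains only $g_1$ holes. If $s+g_1>m$, there are more than $g$ such pairs with $0\le y<s/2$. In either case some pair lies in $W_i$. The case $s\ge N-1$ is symmetric, which proves the claim.

Adding the sum of the elements of $B\setminus W_i$ gives an interval $J_i\subseteq j^\wedge B$ of size $2N-3$. We have $J_i=J_{i+1}+\delta_i$, where
$$\delta_i=N-2+\sum_{l=i}^{i+N-1}\gamma_l-2\gamma_{i+m}\ \ge\ N-2+\gamma_{i+m+1}-\gamma_{i+m}.$$
Since $0<\delta_i\le2N-3$, the union of the $J_i$ is an interval. Telescoping and using $\gamma_m=0$, its size is at least $2N-3+(j-2)(N-2)=j(k-j)+1$. ∎

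Fix $\eta=10^{-6}$.

**Lemma 11.** *Let $h$ be sufficiently large, with $h\le k/2+1$. Let $Z\subset\mathbb Z$ have $k$ elements and diameter at most $0.99D$. Suppose that all but $\eta k$ of its elements lie in $[-k/2,k/2]$. Then $h^\wedge Z$ contains an interval of size at least $D+1+g(Z)$ that includes $[-0.496D,0.496D]$.*

*Proof.* Put $i=\lfloor h/1000\rfloor$ and $D'=(h-i)(k-h-i)=D-i(k-i)$.

Apply Lemma 10 to $Z_i\cap[-k/2,k/2]$ with $h-i$ summands. It gives an interval of size at least $D'+1-\eta hk\ge0.9975D+1$. This interval lies in $[-0.501D,0.501D]$, so it includes $[-0.496D,0.496D]$. Let $J$ be the maximal interval of $(h-i)^\wedge Z_i$ containing it.

Adding the $i$ outer pairs of $Z$ as in (8) gives an interval in $h^\wedge Z$. It contains $J$, because $z_l\le0\le z_{k-1-l}$ for $l<i$. By (8), it suffices to prove
$$|J|+\sum_{1\le l<i}g(Z_l)\ge D'+1.$$
If $g(Z_i)>k/100$, the sum exceeds $\eta hk$, and we are done. Otherwise Lemma 10 gives an interval of size $D'+1$ in $(h-i)^\wedge Z_i$. That sumset has diameter at most $1.03D$, so this interval meets $J$ and is therefore contained in $J$. ∎

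**Lemma 12.** *Let $S\subsetneq\mathbb Z_p$, $Z\subseteq\mathbb Z_p$ and $\lambda>|S|/2$. Suppose that for all $x,y,z\in Z$ there is an arc $I$ of size $\lambda$ with $\{x,y,z\}+I\subseteq S$. Then $Z$ lies in an arc of diameter at most $|S|-\lambda$.*

*Proof.* Fix $z\in Z$. By (7), every $x\in Z$ satisfies $\|x-z\|<\lambda$. Lift each element to its representative nearest to $z$, and let $y\le z\le x$ be the extremes. Then $\{y,z,x\}+I$ is the image of an interval of size $\lambda+x-y$. Since $S\ne\mathbb Z_p$, this size is at most $|S|$. ∎

### 4.2. Part (a) for sets close to an interval

In this subsection and the next, $h$ is sufficiently large and $h\le k/2$. Thus $hk/2\le D\le hk$. We assume
$$|h^\wedge A|\le\min\{p-1,\ 2D-k+1\},\tag{9}$$
and must prove
$$|h^\wedge A|\ge D-k+2+L(A).\tag{10}$$

**Proposition 13.** *If all but $\eta k/2$ elements of $A$ lie in the arc $[-k/2,k/2]$, then (10) holds.*

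*Proof.* Choose $x\in A$ with $\|x\|$ maximal, and lift $A\setminus\{x\}$ to $Z\subset(-p/2,p/2)$.

*Case 1: $Z$ has diameter at most $0.98D$.* Write $J_j(Z')$ for the maximal interval of $j^\wedge Z'$ containing $0$. By Lemma 11,
$$|J_h(Z)|+|J_{h-1}(Z)|\ge2D-k+2.$$
By (9), the arcs $J_h(Z)$ and $x+J_{h-1}(Z)$ meet. Lift $x$ so that the two intervals meet in $\mathbb Z$, and let $I$ be their union.

If $\min Z<x<\max Z$, then Lemma 11 applied to $Z\cup\{x\}$ gives (10). Otherwise we may assume by symmetry that $x>\max Z$. Put $y=\min Z\in[-0.98D,0]$ and $J=J_{h-1}(Z\setminus\{y\})$. Then $|J|\ge D-k+2$ and $J\subseteq J_{h-1}(Z)$.

Both $J$ and $J_h(Z)$ include $[-0.495D,0.495D]$. So $y+J$ meets $J_h(Z)$ and is therefore contained in it. Thus $I$ contains both $y+J$ and $x+J$. Hence $|I|\ge D-k+2+x-y$, which gives (10).

*Case 2: $Z$ has diameter greater than $0.98D$.* For any three distinct $w_1,w_2,w_3\in A$, there is an arc $I$ of size $\lceil0.99D\rceil$ with
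$$I+\{0,w_1\}+\{0,w_2\}+\{0,w_3\}\subseteq h^\wedge A.\tag{11}$$
To see this, pair each $w_i$ with a further element of $A\cap[-k/2,k/2]$. Apply Lemma 10 with $h-3$ summands to the remaining elements of that arc. Trimming $\lceil 3k/2\rceil$ integers from each end of the resulting interval absorbs the three partners.

Let $y,z$ be the extremes of $Z$, named so that $\|y\|\ge\|z\|$. Then $\|y\|+\|z\|>0.98D$ and $\|x\|>0.49D$.

If $\|y\|\le|I|$, then $I+\{0,y\}+\{0,z\}$ is an arc of size greater than $1.97D$. Adding $\{0,x\}$ contradicts (9), by (7). So $\|y\|>|I|$, and in particular $|h^\wedge A|\ge1.98D$.

We claim that every $w\in A\setminus\{y\}$ satisfies
$$\|w\|\le0.02D\qquad\text{or}\qquad\max\{\|w-y\|,\|w+y\|\}\le0.02D.\tag{12}$$
By (9) and (11), the set $I+\{0,y,w,y+w\}$ consists of at most two maximal arcs.

If there are two, the four shifts form two clusters, each of diameter at most $0.02D$. The shifts $0,y$ lie in different clusters, and so do $w,y+w$. This gives (12).

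If there is only one, the shifts have lifts $c_0,c_y,c_w,c_{y+w}$ of diameter $\mu$, where $\mu+|I|\le\min\{p,2D\}$. The integer $c_0+c_{y+w}-c_y-c_w$ is a multiple of $p$. If it is zero, then $\|y\|+\|w\|\le\mu\le1.01D$, which gives the first alternative. Otherwise
$$|c_0-c_{y+w}|+|c_y-c_w|\le2\mu-p\le\mu-|I|\le0.02D,$$
which gives the second. This proves (12).

For $w=x$ the second alternative must hold. It follows that $\|2w\|\le0.04D$ for every $w\in A$, including $w=y$. Hence $L(A)\le0.08D$, and (10) follows. ∎

### 4.3. Part (a) in general

Put $\delta=\eta^2/10^4$ and $t=\lfloor\delta h/8\rfloor$. Implied constants below depend only on $\delta$, and so are absolute. The first step is a greedy growth argument in the style of Erdős and Heilbronn.

**Step 1: most of $A$ lies in a progression of length $O(k)$.** Choose $B_0\subset A$ of size $\lfloor\delta k/4\rfloor$ and put $S_0=t^\wedge B_0$. By (1), $|S_0|\ge\delta^2hk/100$. For $i<t$, put $S_{i+1}=S_i+\{a,a'\}$, where $a,a'$ are distinct unused elements chosen to maximize the size.

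By (1), the sums of $h-2t$ distinct unused elements number more than $D/2+1$. So Cauchy–Davenport gives $|S_t|\le|h^\wedge A|-D/2$.

At some step $i$ the size grows by at most $2D/t\le Kk$, where $K=18/\delta$. Let $A'$ be the set of elements unused before that step, so that $|A'|\ge(1-\delta/2)k$. Let $X$ be the smaller of $S_i$ and its complement. Then $\delta^2hk/100\le|X|\le p/2$.

Define $T_s=\{d:|(X+d)\setminus X|\le s\}$. Then $T_s+T_{s'}\subseteq T_{s+s'}$, and the greedy choice gives $A'-A'\subseteq T_{Kk}$. The identity $\sum_d|X\cap(X+d)|=|X|^2$ gives $|T_{|X|/3}|\le3|X|/2<p$. Applying Cauchy–Davenport to $\lfloor|X|/(3s)\rfloor$ copies of $T_s$, we obtain
$$|T_s|\le10s\qquad(1\le s\le|X|/3).$$

Let $Y_j$ be the sum of $2^j$ copies of $A'-A'$. For any bounded $j$ and large $h$, we get $k/2\le|Y_j|\le10K2^jk$. Hence $|Y_{j+1}|\le2.1|Y_j|$ for some $j=O(1)$.

Since $p>D$, (F) applies and gives $L(A')\le L(Y_j)=O(k)$. After an affine change of $\mathbb Z_p$, we may assume $A'\subseteq[1,\ell]$ with $\ell=O(k)$.

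**Step 2: a first interval.** Let $B_1\subseteq[1,\ell]$ be any set of size $\lfloor\delta k/4\rfloor$. By (SV), $t^\wedge B_1$ contains a progression of length $\gg hk$. As it lies in $[1,t\ell]$, its difference is $O(1)$. Fix an integer $\nu=O(1)$ divisible by all possible differences.

If deleting at most $2\nu$ elements leaves $A'$ in a single residue class modulo some $d\ge2$, delete them and rescale. Each such step at least halves the diameter, so this happens $O(1)$ times.

We can now choose fewer than $\nu$ disjoint pairs in $A'$ whose sumset covers all residues modulo $\nu$. Indeed, differences of unused elements have greatest common divisor $1$, so some unused pair enlarges any nonempty proper set of residues.

Choose $B_1\subseteq A'$ disjoint from these pairs, and let $B$ be the union of $B_1$ and the pairs. Then $|B|\le\delta k/3$. For some $j\le\delta h$, the set $j^\wedge B$ contains an interval of size $\gg hk$, and hence one of size at least $\ell$.

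**Step 3: extending the interval.** Put $Z=A'\setminus B$, so that $|Z|\ge(1-\delta)k$. Put $s=\lfloor(1-10\delta)h\rfloor$, and let $U$ consist of $B$ and the $s$ outer pairs of $Z$. By (8), $(j+s)^\wedge U$ contains an interval $I$ with
$$|I|\ge s(|Z|-s)+\sum_{l<s}g(Z_l)\ge(1-13\delta)D+\sum_{l<s}g(Z_l).$$

Put $l_0=\lfloor\eta h/20\rfloor$. If $g(Z_{l_0})\le\eta k/10$, then a translate of $A$ satisfies the hypothesis of Proposition 13, and we are done. Otherwise the last sum is at least $\eta^2hk/200$, so $|I|\ge(1+\delta)D$.

Given three elements of $A\setminus U$, we can add $h-j-s-1$ other elements of $A\setminus U$ as fixed summands. There are enough of them, since $k-h-s\ge5\delta k$. So Lemma 12 places $A\setminus U$ in an arc of diameter at most $|h^\wedge A|-|I|$. This arc meets $[1,\ell]$, which contains $U$. Hence
$$L(A)\le|h^\wedge A|-(1+\delta)D+\ell\le|h^\wedge A|-D.$$
This proves (10), and with it part (a). ∎

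### 4.4. Part (b)

By part (a), we may assume $3\le h<h_0$. Choose $\varepsilon$ small in terms of $h_0$, then $k_0$ large, and then $c\le\varepsilon/h_0$ with $ch_0k_0<1$. Suppose that
$$|h^\wedge A|<\min\{p,\ (1+c)D+1\}.$$
Again we must prove (10).

If $k\le k_0$, then $|h^\wedge A|=D+1<p$. By Theorem 1, $A$ is a progression, and (10) holds.

Let $k>k_0$. Let $W$ be the set of sums represented by at least $h-1$ unordered pairs of distinct elements of $A$. Pairs with the same sum are disjoint, so $W+(h-2)^\wedge A\subseteq h^\wedge A$. By (1) and Cauchy–Davenport, $|W|\le(2+\varepsilon)k$.

Fixing $h-2$ summands shows that $|2A|\le|h^\wedge A|+hk\le3hk$. So at most $6h^2k$ ordered pairs have their sum outside $W$. By (S), some $A'\subseteq A$ satisfies $|A'|\ge(1-2\varepsilon)k$ and $|2A'|\le(2+2\varepsilon)k$.

Since $p>3k-8$, (F) applies. After an affine change, $A'$ is the image of a set of integers with at most $7\varepsilon k$ holes.

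By Lemma 10, for any $x,y,z\in A$ the set $(h-1)^\wedge(A'\setminus\{x,y,z\})$ contains an arc of size
$$\lambda=\lfloor(h-1)(1-3\varepsilon)k\rfloor>|h^\wedge A|/2.$$
By Lemma 12, $A$ lifts to a set of integers of diameter $L\le|h^\wedge A|-\lambda\le1.01k$.

Remove the two extreme elements of this lift and apply Lemma 10 with $h-1$ summands. We obtain an interval of size $D-k+2\ge L$. Adding either extreme element gives an interval of size $D-k+2+L$ whose image lies in $h^\wedge A$. This proves (10). ∎

## References

1. B. Bajnok, *Open problems about sumsets in finite abelian groups: minimum sizes and critical numbers*, arXiv:1512.03038.
2. C. Caldeira, *Critical operators for the degree of the minimal polynomial of derivations restricted to Grassmann spaces*, Linear Algebra Appl. 424 (2007).
3. P. Candela, D. González-Sánchez and D. J. Grynkiewicz, *On sets with small sumset and $m$-sum-free sets in $\mathbb Z/p\mathbb Z$*, arXiv:1909.07967.
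4. J. A. Dias da Silva and Y. O. Hamidoune, *Cyclic spaces for Grassmann derivatives and additive theory*, Bull. London Math. Soc. 26 (1994), 140–146.
5. S. Du and H. Pan, *The restricted sumsets in finite abelian groups*, arXiv:2403.03549.
6. Gy. Károlyi, *An inverse theorem for the restricted set addition in Abelian groups*, J. Algebra 290 (2005), 557–593.
7. B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963), 327–404.
8. M. B. Nathanson, *Inverse theorems for subset sums*, Trans. Amer. Math. Soc. 347 (1995), 1409–1418.
9. R. A. Proctor, *Solution of two difficult combinatorial problems with linear algebra*, Amer. Math. Monthly 89 (1982), 721–734.
10. X. Shao, *On an almost all version of the Balog–Szemerédi–Gowers theorem*, Discrete Analysis 2019:12.
11. E. Szemerédi and V. Vu, *Long arithmetic progressions in sumsets: thresholds and bounds*, J. Amer. Math. Soc. 19 (2006), 119–169.
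12. Y. Wang, *A sharp lower bound for $h$-fold restricted sumsets of integers*, arXiv:2610.25073.
13. Y. Wang and M. Tang, *A proof of the Freiman–Lev conjecture*, arXiv:2608.04760.
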